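\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\LRF}{\mathsf{LRF}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\K}{\mathsf{K}}
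\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\rest}[2]{{#1}{\restriction}_{#2}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator*{\colim}{colim}

\title{\bf The Constructive Comparison Theorem\\ for Arbitrary Schemes and for Limits of qcqs-Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compare two constructive and predicative definitions of schemes, as locally
ringed frames and as functors from rings to sets. The main result is that they
give equivalent categories, with no assumption of quasi-compactness or
quasi-separatedness (qcqs). The equivalence extends to objects that are locally
cofiltered limits of qcqs-schemes, which need not be schemes. We work in
Homotopy Type Theory and Univalent Foundations, and use univalence only to lower
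universe levels. A permutation model shows that univalence cannot be dropped from
this step, already in Zeuner's comparison theorem for qcqs-schemes.
\end{abstract}

\section{Introduction}

A scheme can be presented as a space with a sheaf of rings, or as the rule that
assigns to each ring the set of its points with coordinates in that ring.
Algebraic geometers move freely between the two presentations, and what allows
them to do so is the \emph{comparison theorem} of Demazure and Gabriel
\cite[Ch.\ I, \S1, no.\ 4.4]{DG}. A constructive foundation of the subject needs
such a theorem as well. It has to manage without prime ideals and, if it is to be
predicative, without a small set of all open subsets.

For quasi-compact and quasi-separated schemes (qcqs-schemes) this has been
achieved. Following work of Schuster in formal topology \cite{Schuster}, Coquand,
Lombardi and Schuster described these schemes by their lattices of compact opens
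\cite{CLS}. Zeuner and Hutzler gave the corresponding functorial definition
\cite{ZH}. Zeuner then introduced locally ringed lattices and proved, in Homotopy
Type Theory and Univalent Foundations (HoTT/UF), that the two categories of
qcqs-schemes are equivalent \cite{Zeuner}. Coquand has since reported a formal
verification of this equivalence \cite{Unit}. The finiteness conditions come from
predicativity: the compact opens of an affine scheme form a small lattice, while
its opens do not form a small set \cite[Sec.\ 1]{ZH}.

Arbitrary schemes have been studied constructively as locally ringed locales, for
instance in the library of the proof assistant Arend \cite{Arend}; see also
\cite{Blechschmidt}. Isaev recently showed that they are equivalent to certain
preorders with a presheaf of rings \cite{Isaev}. That result compares two
geometric presentations. To our knowledge, the comparison with functors has been
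proved constructively only for qcqs-schemes.

In this paper we prove the comparison theorem for \emph{all} schemes, without
excluded middle, choice or resizing (Theorem~\ref{thm:comparison}). We use big
frames with small joins, as in predicative locale theory \cite{AET,Tosun}. The
bigness of these frames turns out to be harmless. The sets of points, the rings of
sections and the sets of morphisms of schemes are all small, so the functorial
schemes lie in the same category of functors as those of \cite{Zeuner}
(Corollary~\ref{cor:small}).

Schemes are not the end of the range in which the comparison holds. We show that
geometric realization preserves small cofiltered limits of qcqs-schemes along
arbitrary transition maps, and deduce an equivalence for all objects that are
locally such limits (Theorem~\ref{thm:limit} and Corollary~\ref{cor:pro}).
Classically, these include Riemann--Zariski spaces \cite{Temkin}. The structure of
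such limits as locally ringed spaces is well known \cite{FK,Gillam}. The point here
is that their opens and functions can be recovered from their points in rings. We
have not found this in the literature, even classically. The proof uses a
point-free version of the pro-Zariski cover of Bhatt and Scholze \cite[Sec.\ 2]{BS}.

Finally, one would like to remove univalence from the hypotheses. If functors may
take big sets as values, as they do in \cite{DG}, our comparison theorem for
schemes does not use it. For the formulation in \cite{Zeuner}, where both sides are
small, we show that removing it is impossible. That formulation is false in a model
of extensional type theory with excluded middle and resizing
(Theorem~\ref{thm:model}). The paper is organized as follows.

\begin{itemize}
\item In Section~\ref{sec:background} we fix the foundations and recall the frame
  of radical ideals.
\item In Section~\ref{sec:frames} we pass from locally ringed lattices to locally
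  ringed frames and define schemes.
\item In Section~\ref{sec:functors} we treat opens of functors, prove a gluing lemma
  for arbitrary small covers and define functorial schemes.
\item In Section~\ref{sec:comparison} we construct the adjunction between the two
  sides and show that invertibility of its unit and counit is a local property.
  The comparison theorem follows. We then settle the questions of size.
\item In Section~\ref{sec:limits} we extend the equivalence to limits of
  qcqs-schemes, and show that quasi-compactness is needed for this.
\item In Section~\ref{sec:univalence} we construct the permutation model.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Univalent foundations}

We reason informally in the style of \cite{HoTT}, with the conventions of
\cite[Sec.\ 2.1]{Zeuner}. Fix a universe level $\ell$. Types in $\Type_\ell$ are
\emph{small}, types in $\Type_{\ell+1}$ are \emph{big}, and lifts are suppressed.
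A \emph{ring} is a small commutative ring unless we call it big. Index types need
not have decidable equality. Unique choice and finite choice are provable, and we
use no other form of choice.

For a big type $T$, univalence implies that $\Sigma_{S:\Type_\ell}(S\simeq T)$ is a
proposition \cite{dJE}. It can therefore be proved from data that merely exist,
and when it holds we also call $T$ small. This is our only use of univalence, and
it first occurs in Section~\ref{subsec:size}. Until then we need only function
extensionality, propositional extensionality, truncations and set-quotients.

A small category is \emph{filtered} if every finite diagram in it merely has a
cocone. Filtered colimits of sets and rings are given by the usual quotients. In
particular, finitely many elements and equations in such a colimit merely come from
a single stage.

\subsection{The Zariski frame}

\begin{definition}
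A \emph{frame} is a big partially ordered set with finite meets and joins of small
families, in which binary meets distribute over these joins. Frame morphisms
preserve finite meets and small joins. A \emph{cover} of $u$ is a small family
with join $u$. An element is \emph{compact} if, whenever it lies below a small
join, it merely lies below the join of finitely many members of the family.
\end{definition}

The down-set $\down u$ is a frame. By distributivity, an element of $\down u$ is
compact there if and only if it is compact in the whole frame. If the $u_i$ cover
$u$, then $a\mapsto(a\wedge u_i)_i$ is a bijection
\begin{equation}\label{eq:glue}
  \down u\;\cong\;\{\,(a_i\le u_i)_i \mid a_i\wedge u_j=a_j\wedge u_i
  \text{ for all }i,j\,\},
\end{equation}
whose inverse takes the join.

For a ring $R$, let $\Omega(R)$ be the frame of radical ideals of $R$, regarded as
maps into the small propositions. Meets are intersections, and a join is the
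radical of the ideal generated by the union. A ring morphism $\varphi:R\to S$ acts
by $I\mapsto\sqrt{\varphi(I)S}$, which is a frame morphism. For a functor $F$ on
rings and $x:F(R)$, we write $x|_S$ for the image of $x$ when the morphism
$R\to S$ is understood. Put $D(f_1,\dots,f_n):\equiv\sqrt{\langle f_1,\dots,f_n\rangle}$.
These elements form the \emph{Zariski lattice} $\cL(R)\subseteq\Omega(R)$, which has
a small presentation by lists of generators \cite[Sec.\ 2.2]{Zeuner}. A map $d$
from a ring to a lattice is a \emph{support} if $d(0)=0$, $d(1)=1$,
$d(fg)=d(f)\wedge d(g)$ and $d(f+g)\le d(f)\vee d(g)$. We abbreviate $R[1/f]$ to $R_f$.

\begin{lemma}\label{lem:zariski}
\begin{enumerate}[(a)]
\item We have $I=\bigvee_{f\in I}D(f)$, and $\cL(R)$ is the set of compact elements
  of $\Omega(R)$.
\item The map $I\mapsto I|_{R_f}$ induces an isomorphism $\down D(f)\cong\Omega(R_f)$,
  under which $I|_{R_f}$ corresponds to $I\wedge D(f)$. In particular, $f\in I$ if
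  and only if $I|_{R_f}=1$.
\item For a support $d$ from $R$ to a frame, $I\mapsto\bigvee_{f\in I}d(f)$ is the
  unique frame morphism sending each $D(f)$ to $d(f)$.
\item The functor $\cL$ preserves filtered colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $f$ lies in $\bigvee_\lambda I_\lambda$ exactly if merely
$f\in D(g_1,\dots,g_n)$ with $g_k\in I_{\lambda_k}$. This gives (a). It also gives
(c), since $f\in D(g_1,\dots,g_n)$ implies $d(f)\le\bigvee_k d(g_k)$ and since
$d(f)\wedge d(g)=d(fg)$. For (b), we have $r/f^n\in I|_{R_f}$ if and only if
$rf\in I$. Hence $I|_{R_f}\le J|_{R_f}$ if and only if $I\wedge D(f)\le J$. Moreover,
every radical ideal of $R_f$ is the extension of its preimage. For (d), elements of
$\cL(R)$ are given by finite lists, and inequalities by finitely many equations in $R$.
\end{proof}

We also use the standard, constructively valid fact that
\begin{equation}\label{eq:equalizer}
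  R\to\prod_kR_{f_k}\rightrightarrows\prod_{k,l}R_{f_kf_l}
\end{equation}
is an equalizer whenever $1\in\langle f_1,\dots,f_n\rangle$; see \cite[Sec.\ 4.1]{Zeuner}.

\section{Schemes as locally ringed frames}\label{sec:frames}

\subsection{From lattices to frames}

We express locality by invertibility supports. They go back to Hakim \cite{Hakim}
and Schuster \cite{Schuster}, and were applied to lattices in \cite{Zeuner}
following a suggestion of Coquand.

\begin{definition}
A \emph{locally ringed frame} $Y$ consists of a frame $L_Y$, a presheaf $\cO_Y$ of
big rings on $L_Y$ that is a sheaf for all covers, and supports
$\cD:\cO_Y(u)\to\down u$ such that, for $w\le u$ and $s:\cO_Y(u)$,
\[
  w\le\cD(s)\quad\Longleftrightarrow\quad s|_w\text{ is invertible}.
\]
A morphism $\pi:T\to Y$ consists of a frame morphism $\pi^*:L_Y\to L_T$ and natural
ring morphisms $\pi^\sharp:\cO_Y(u)\to\cO_T(\pi^*u)$ with
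$\pi^*\cD(s)=\cD(\pi^\sharp s)$. We denote the resulting category by $\LRF$.
\end{definition}

The supports are determined by the sheaf, and $\cD(s|_w)=w\wedge\cD(s)$. With bounded
distributive lattices and finite covers in place of frames and covers, the same
definition gives the \emph{locally ringed lattices} of \cite{Zeuner}.

For $u:L_Y$, let $\rest{Y}{u}$ be $\down u$ with the restricted sheaf. The map
$v\mapsto v\wedge u$ and the restriction of sections define the inclusion
$\rest{Y}{u}\to Y$.

\begin{lemma}\label{lem:frameglue}
\begin{enumerate}[(a)]
\item A morphism $\pi:T\to Y$ factors through $\rest{Y}{u}$ if and only if
  $\pi^*u=1$. The factorization is unique.
\item If the $t_i$ cover $1:L_T$, then morphisms $\rest{T}{t_i}\to Y$ that agree on
  all $\rest{T}{t_i\wedge t_j}$ extend uniquely to $T$.
\item If the $u_i$ cover $1:L_Y$ and the induced morphisms
  $\pi_{u_i}:\rest{T}{\pi^*u_i}\to\rest{Y}{u_i}$ are isomorphisms, then so is $\pi$.
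\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\pi^*u=1$, then $\pi^*v=\pi^*(v\wedge u)$, and
$\pi^\sharp s=\pi^\sharp(s|_{v\wedge u})$ for $s:\cO_Y(v)$. So the restriction of
$\pi$ to $\down u$ is a factorization, and it is the only one. The converse is clear.

(b) Let $\pi_i$ be the given morphisms. By \eqref{eq:glue} there is a unique
$\pi^*v$ with $\pi^*v\wedge t_i=\pi_i^*v$ for all $i$. By the sheaf condition there
is a unique $\pi^\sharp s$ restricting to the $\pi_i^\sharp s$. Each equation
required of a morphism can be tested on the $t_i$, where it holds.

(c) By (a), $\pi_u$ is the pullback of $\pi$ along the inclusion of $\rest{Y}{u}$.
Thus $\pi_{u_i\wedge u_j}$ is invertible, and its inverse is the restriction of both
$\pi_{u_i}^{-1}$ and $\pi_{u_j}^{-1}$. By (b) these inverses glue to $\rho:Y\to T$.
The composites $\pi\rho$ and $\rho\pi$ agree with the identities on the covers
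$(u_i)$ and $(\pi^*u_i)$, so they are identities.
\end{proof}

A \emph{compact basis} of $Y$ is a bounded sublattice $B\subseteq L_Y$ of compact
elements with two properties: every element of $L_Y$ merely has a cover by elements
of $B$, and $\cD(s)\in B$ for all $b\in B$ and $s:\cO_Y(b)$. With the restricted
sheaf, $B$ is a locally ringed lattice.

\begin{lemma}\label{lem:basis}
Let $B$ be a compact basis of $Y$. Restriction to $B$ is a bijection from morphisms
$T\to Y$ to pairs of a lattice morphism $\rho^*:B\to L_T$ and natural ring morphisms
$\rho^\sharp:\cO_Y(b)\to\cO_T(\rho^*b)$ with $\rho^*\cD(s)=\cD(\rho^\sharp s)$.
\end{lemma}

\begin{proof}
Let $\rho$ be such a pair and let $u=\bigvee_jb_j$ with $b_j\in B$. Any $b\le u$ in
$B$ lies below finitely many $b_j$. Hence $\bigvee_j\rho^*b_j$ is the supremum of
all $\rho^*b$ with $b\le u$. It does not depend on the cover, and we call it
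$\pi^*u$. The map $\pi^*$ preserves finite meets by distributivity. Suppose that
$b\le\bigvee_\lambda u_\lambda$ with $b\in B$. Using compactness twice, $b$ lies
below a finite join of elements of $B$, each of which is below some $u_\lambda$.
So $\rho^*b\le\bigvee_\lambda\pi^*u_\lambda$, and $\pi^*$ preserves joins.

For $s:\cO_Y(u)$, the sections $\rho^\sharp(s|_{b_j})$ glue to a section
$\pi^\sharp s$. It restricts to $\rho^\sharp(s|_b)$ for every $b\le u$ in $B$, as one
sees on the cover $(\rho^*(b\wedge b_j))_j$ of $\rho^*b$. Hence it too is independent
of the cover. The remaining equations can be tested on the $\rho^*b_j$. Every
extension of $\rho$ is given by these formulas.
\end{proof}

\subsection{Universal property of the spectrum}

For $I:\Omega(R)$, let $\cO_R(I)$ be the ring of families $(s_f:R_f)_{f\in I}$ such
that $s_f$ and $s_g$ agree in $R_{fg}$ for all $f,g\in I$. Since $R_{fg}=R_g$ for
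$g\in D(f)$, the projection $\cO_R(D(f))\to R_f$ is an isomorphism.

\begin{lemma}
$\Spec R:\equiv(\Omega(R),\cO_R)$ is a locally ringed frame. For the section $r/f^n$
over $D(f)$ we have $\cD(r/f^n)=D(rf)$.
\end{lemma}

\begin{proof}
Let $s^\lambda$ be compatible sections on a cover $(I_\lambda)$ of $I$, and let
$f\in I$. There merely are $g_k\in I_{\lambda_k}$, $k=1,\dots,n$, that generate the
unit ideal of $R_f$. By \eqref{eq:equalizer}, the elements $s^{\lambda_k}_{fg_k}$
glue to some $s_f:R_f$. For every $\lambda$ and $g\in I_\lambda$, it agrees with
$s^\lambda_g$ in $R_{fg}$, because it does so in each $R_{fgg_k}$. This property
determines $s_f$. It also shows that $(s_f)_{f\in I}$ is the unique section
restricting to the $s^\lambda$.

For $s:\cO_R(I)$, the elements $D(s_f):\Omega(R_f)\cong\down D(f)$ are compatible.
Let $\cD(s)\le I$ be the element they define by \eqref{eq:glue}. For $f\in I$, we
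have $f\in\cD(s)$ if and only if $s_f$ is invertible. So $J\le\cD(s)$ if and only if
$s|_J$ is invertible, for $J\le I$. The support conditions hold because they hold
in each $\Omega(R_f)$.
\end{proof}

\begin{proposition}\label{prop:spec}
Taking global sections is a bijection $\LRF(T,\Spec R)\cong\Hom(R,\cO_T(1))$.
\end{proposition}

\begin{proof}
Let $\varphi:R\to\cO_T(1)$ and $d:\equiv\cD\circ\varphi$. This is a support, so it
extends to a frame morphism $\pi^*$ by Lemma~\ref{lem:zariski}(c). As $\varphi(f)$
is invertible on $d(f)$, we get morphisms $R_f\to\cO_T(d(f))$ compatible with the
maps $R_f\to R_{fg}$. For $s:\cO_R(I)$, the images of the $s_f$ therefore glue to a
section $\pi^\sharp s$ over $\pi^*I$. By uniqueness of gluing, $\pi^\sharp$ is a
natural ring morphism. If $s_f=r/f^n$, then both $\pi^*\cD(s)\wedge d(f)$ and
$\cD(\pi^\sharp s)\wedge d(f)$ equal $d(r)\wedge d(f)$. Thus $\pi$ is a morphism, and
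it induces $\varphi$. Any morphism inducing $\varphi$ sends $D(f)=\cD(f)$ to $d(f)$,
and so it is forced at each step above.
\end{proof}

Consequently $\Spec$ is a fully faithful contravariant functor. The morphism
$\Spec R_f\to\rest{(\Spec R)}{D(f)}$ is an isomorphism. Indeed, it is bijective on
frames by Lemma~\ref{lem:zariski}(b), and on sections over each $D(g)\le D(f)$,
hence on all sections.

\subsection{Schemes}

\begin{definition}
A locally ringed frame $Y$ is a \emph{scheme} if there merely exist a cover $(u_i)$
of $1:L_Y$, rings $A_i$ and isomorphisms $\rest{Y}{u_i}\cong\Spec A_i$. A scheme is
\emph{qcqs} if its compact elements are closed under finite meets, including the
empty meet $1$.
\end{definition}

Classically, $\Omega(R)$ is the topology of the prime spectrum, a frame covered by
spatial opens is spatial, and schemes are sober. So this is the usual notion of a
scheme in the given universe.

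\section{The functor of points approach}\label{sec:functors}

\begin{definition}
A \emph{$\Z$-functor} is a functor from rings to big sets. It is \emph{local} if it
sends every diagram \eqref{eq:equalizer}, for $n\ge0$, to an equalizer. We write
$\Sp R:\equiv\Hom(R,-)$, and $\Aone$ for the forgetful functor. A $\Z$-functor is
\emph{affine} if it is merely isomorphic to some $\Sp R$.
\end{definition}

Allowing big values follows \cite{DG}; this option is also discussed at the end of
\cite[Sec.\ 5]{Zeuner}. It makes $\Omega$ a $\Z$-functor. The type $\Nat(X,F)$ of
natural transformations is again a big set. The functors $\Sp R$ and $\Aone$ are
local by \eqref{eq:equalizer}. The functor $\Omega$ is local by \eqref{eq:glue} and
Lemma~\ref{lem:zariski}(b), and so is $\cL$, since finite joins of compact elements
are compact.

\subsection{Opens}

\begin{definition}
The \emph{opens} of $X$ are the elements of $\Open(X):\equiv\Nat(X,\Omega)$, which is
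a frame under the pointwise operations. An open $U$ defines the subfunctor
$\br{U}(R):\equiv\{\,x:X(R)\mid U(x)=1\,\}$. A \emph{cover} of $X$ is a cover of
$1:\Open(X)$. We put $\K(X):\equiv\Nat(X,\cL)\subseteq\Open(X)$ and
$\cO(X):\equiv\Nat(X,\Aone)$.
\end{definition}

By the Yoneda lemma, $\Open(\Sp R)=\Omega(R)$ and $\br{D(f)}=\Sp R_f$. For
$\alpha:X'\to X$ we have $\br{U\circ\alpha}=\alpha^{-1}\br{U}$. If $X$ is local, so
is $\br{U}$, because $U(x)=1$ can be tested locally.

\begin{lemma}\label{lem:opens}
\begin{enumerate}[(a)]
\item $U\le V$ if and only if $\br{U}\subseteq\br{V}$.
\item Restriction is an isomorphism of frames $\down U\cong\Open(\br{U})$, and it
  does not change the associated subfunctors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zariski}(b), $f\in U(x)$ if and only if $x|_{R_f}\in\br{U}$. This
proves (a). Restriction is a frame morphism on $\down U$ that preserves $\br{-}$, so
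it is injective by (a).

Let $W:\Open(\br{U})$ and $x:X(R)$. For $f\in U(x)$, the elements
$W(x|_{R_f}):\Omega(R_f)\cong\down D(f)$ are compatible by naturality. By
\eqref{eq:glue} they define an element $W^+(x)\le U(x)$. Let $\varphi:R\to S$. Both
$W^+(x)|_S$ and $W^+(x|_S)$ lie below $U(x)|_S=\bigvee_{f\in U(x)}D(\varphi f)$, and
both have the image $W(x|_{S_{\varphi f}})$ in $\Omega(S_{\varphi f})$. Hence they are
equal, and $W^+$ is an open below $U$. Taking $f=1$ shows that it restricts to $W$.
\end{proof}

\subsection{Gluing and functorial schemes}

\begin{lemma}\label{lem:funglue}
\begin{enumerate}[(a)]
\item Let $F$ be local and let $(U_i)$ be a cover of $U:\Open(X)$. Then
\[
  \Nat(\br{U},F)\to\prod_i\Nat(\br{U_i},F)\rightrightarrows
  \prod_{i,j}\Nat(\br{U_i\wedge U_j},F)
\]
is an equalizer.
\item Let $\alpha:X'\to X$ be a map of local $\Z$-functors and let $(U_i)$ cover $X$.
  If all maps $\alpha^{-1}\br{U_i}\to\br{U_i}$ are isomorphisms, so is $\alpha$.
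\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(\alpha_i)$ be a compatible family and $x:\br{U}(R)$. Call $y:F(R)$ a
\emph{value} at $x$ if $y|_S=\alpha_i(x|_S)$ for all $R\to S$ and all $i$ with
$x|_S\in\br{U_i}$. Since $\bigvee_iU_i(x)=1$, there merely are
$f_k\in U_{i_k}(x)$, $k=1,\dots,n$, that generate the unit ideal. The elements
$\alpha_{i_k}(x|_{R_{f_k}})$ are compatible and glue to some $y:F(R)$. This is a
value, as the required equation in $F(S)$ holds in each $F(S_{f_k})$. It is the only
value, as values agree in each $F(R_{f_k})$.

Unique choice now gives a function $x\mapsto y$. It is natural, because the image of
a value is a value. It extends the $\alpha_i$, and every extension must send $x$ to
a value at $x$.

(b) The inverses agree on the $\br{U_i\wedge U_j}$ and glue by (a). The resulting map
is inverse to $\alpha$, by the uniqueness in (a) for the covers $(U_i)$ and
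$(U_i\circ\alpha)$.
\end{proof}

\begin{definition}
A local $\Z$-functor $X$ is a \emph{functorial scheme} if there merely exist a cover
$(U_i)$ of $X$, rings $A_i$ and isomorphisms $\br{U_i}\cong\Sp A_i$. It is
\emph{qcqs} if the cover can be taken finite and with all $U_i\in\K(X)$.
\end{definition}

The second condition is the one used in \cite{ZH,Zeuner}.

\section{Equivalence of approaches}\label{sec:comparison}

As in \cite{DG} and \cite{Zeuner}, the equivalence is the restriction of an
adjunction between geometric realization and the functor of points.

\subsection{Functor of points of a locally ringed frame}

The \emph{functor of points} of $Y:\LRF$ is the $\Z$-functor
$h_Y:\equiv\LRF(\Spec(-),Y)$.

\begin{lemma}\label{lem:points}
$h_Y$ is local. The formula $(\varepsilon^*u)(\rho):\equiv\rho^*u$ defines a frame
morphism $\varepsilon^*:L_Y\to\Open(h_Y)$, and $h_{\rest{Y}{u}}\to h_Y$ is an
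isomorphism onto $\br{\varepsilon^*u}$.
\end{lemma}

\begin{proof}
Locality is Lemma~\ref{lem:frameglue}(b) for finite covers of $\Spec R$ by opens
$D(f_k)$. The map $\varepsilon^*$ is a frame morphism because each $\rho^*$ is one.
The last claim is Lemma~\ref{lem:frameglue}(a).
\end{proof}

\subsection{Geometric realization}

For a $\Z$-functor $X$, let $|X|$ be the frame $\Open(X)$ with the presheaf
$U\mapsto\cO(\br{U})$. This is a sheaf by Lemma~\ref{lem:funglue}(a). For
$s:\cO(\br{U})$, let $\cD(s)\le U$ correspond under Lemma~\ref{lem:opens}(b) to the
open $x\mapsto D(s(x))$ of $\br{U}$. The support conditions hold pointwise, and
\begin{equation}\label{eq:invertible}
  \br{\cD(s)}=\{\,x\in\br{U}\mid s(x)\text{ is invertible}\,\}.
\end{equation}
A function is invertible exactly if all its values are. So $|X|$ is a locally ringed
frame by Lemma~\ref{lem:opens}(a). A map $\alpha$ of $\Z$-functors acts on opens and
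functions by precomposition. This preserves $\cD$ by \eqref{eq:invertible}, so it
defines a morphism $|\alpha|$.

\begin{lemma}\label{lem:realization}
The morphism $|\br{U}|\to|X|$ is an isomorphism onto $\rest{|X|}{U}$. Moreover,
$|{\Sp R}|\cong\Spec R$ naturally in $R$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:opens}(b). For the second, both frames are
$\Omega(R)$, and Lemma~\ref{lem:funglue}(a) for the cover $(D(f))_{f\in I}$ identifies
$\cO(\br{I})$ with $\cO_R(I)$. This isomorphism is the identity of $R$ on global
sections, so it is natural by Proposition~\ref{prop:spec}.
\end{proof}

A point $x:X(R)$ thus gives a morphism $|x|:\Spec R\to|X|$. It satisfies
$|x|^*U=U(x)$, and $|x|^\sharp s$ is the function $(R\to S)\mapsto s(x|_S)$ on
$\br{U(x)}$.

\begin{proposition}\label{prop:adjunction}
The map $\pi\mapsto(x\mapsto\pi\circ|x|)$ is a natural bijection
$\LRF(|X|,Y)\cong\Nat(X,h_Y)$.
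\end{proposition}

\begin{proof}
Naturality is clear. Let $\alpha:X\to h_Y$. If $\pi\circ|x|=\alpha(x)$ for all $x$,
then necessarily
\[
  (\pi^*v)(x)=\alpha(x)^*v,\qquad
  (\pi^\sharp s)(x)=\alpha(x)^\sharp s\quad\text{for }s:\cO_Y(v),\ x:\br{\pi^*v}(R).
\]
In the second formula, $\alpha(x)^*v=1$, so the right side lies in $\cO_R(1)=R$.

Conversely, take these formulas as definitions. They are natural in $x$ because
$\alpha$ is natural. Pointwise, they give a frame morphism and natural ring
morphisms. A point $x$ lies in $\br{\pi^*\cD(s)}$ if and only if
$\cD(\alpha(x)^\sharp s)=1$, that is, if and only if $x\in\br{\pi^*v}$ and
$(\pi^\sharp s)(x)$ is invertible. By \eqref{eq:invertible} and
Lemma~\ref{lem:opens}(a), $\pi^*\cD(s)=\cD(\pi^\sharp s)$.

Finally, $\pi\circ|x|$ and $\alpha(x)$ agree on opens by definition. Both send $s$ to
the function on $\br{\alpha(x)^*v}$ whose value at $R\to S$ is $\alpha(x|_S)^\sharp s$.
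So they are equal.
\end{proof}

\subsection{Comparison theorem}

The unit $\eta_X:X\to h_{|X|}$ sends $x$ to $|x|$. The counit
$\varepsilon_Y:|h_Y|\to Y$ acts on opens by the map $\varepsilon^*$ of
Lemma~\ref{lem:points}. Call $X$ \emph{fixed} if $\eta_X$ is invertible, and $Y$
\emph{fixed} if $\varepsilon_Y$ is invertible. These are propositions. By the
triangle identities, the adjunction restricts to an adjoint equivalence between the
fixed objects.

\begin{proposition}\label{prop:local}
\begin{enumerate}[(a)]
\item If the $u_i$ cover $1:L_Y$, then $Y$ is fixed if and only if all
  $\rest{Y}{u_i}$ are fixed.
\item If $X$ is local and the $U_i$ cover $X$, then $X$ is fixed if and only if all
  $\br{U_i}$ are fixed.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $u:L_Y$, Lemmas~\ref{lem:points} and~\ref{lem:realization} identify
$|h_{\rest{Y}{u}}|$ with $\rest{|h_Y|}{\varepsilon^*u}$. By naturality of the counit,
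$\varepsilon_{\rest{Y}{u}}$ is then the pullback of $\varepsilon_Y$ to $\rest{Y}{u}$.
Apply Lemma~\ref{lem:frameglue}(c).

(b) For $U:\Open(X)$, put $\tilde U:\equiv\varepsilon_{|X|}^*U$, an open of $h_{|X|}$.
The same two lemmas identify $h_{|\br{U}|}$ with $\br{\tilde U}$. We have
$\tilde U\circ\eta_X=U$, since $|x|^*U=U(x)$. By naturality of the unit,
$\eta_{\br{U}}$ is therefore the pullback of $\eta_X$ to $\br{\tilde U}$. The
$\tilde U_i$ cover $h_{|X|}$, which is local. Apply Lemma~\ref{lem:funglue}(b).
\end{proof}

\begin{theorem}\label{thm:comparison}
Geometric realization and the functor of points form an adjoint equivalence between
functorial schemes and schemes. This does not require univalence.
\end{theorem}

\begin{proof}
$\Sp R$ is fixed because $\Spec$ is fully faithful. Hence $\Spec R\cong|{\Sp R}|$ is
fixed too. By Proposition~\ref{prop:local}, all schemes and all functorial schemes are
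fixed. If $X$ is covered by opens $\br{U_i}\cong\Sp A_i$, then $|X|$ is covered by
$\rest{|X|}{U_i}\cong\Spec A_i$. If $Y$ is covered by $\rest{Y}{u_i}\cong\Spec A_i$,
then $h_Y$ is local and covered by $\br{\varepsilon^*u_i}\cong\Sp A_i$. So the two
functors preserve the two subcategories.
\end{proof}

\subsection{Size and the qcqs case}\label{subsec:size}

From here until the end of Section~\ref{sec:limits} we use univalence. A $\Z$-functor
is \emph{small-valued} if each $X(R)$ is small.

\begin{proposition}\label{prop:size}
\begin{enumerate}[(a)]
\item A local $\Z$-functor with a cover by small-valued opens is small-valued.
\item Let $X$ be a functorial scheme. Then every $\br{U}$ is a functorial scheme, and
  the order on $\Open(X)$ takes values in small propositions. The compact elements of
  $\Open(X)$ form a small set, and every open is a join of them.
\item If $X$ is a functorial scheme and $F$ is local and small-valued, then
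  $\Nat(X,F)$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
All claims are propositions, so we may fix a cover $(U_i)$.

(a) Two points $y:\br{U_i}(S)$ and $y':\br{U_j}(S)$ are equal in $X(S)$ if and only if
$1\in U_i(y')$ and they are equal in $\br{U_i}(S)$. This is a small proposition.
Consider the type $C$ of finite lists $(f_k,i_k,y_k)_k$, where the $f_k$ generate the
unit ideal of $R$ and the points $y_k:\br{U_{i_k}}(R_{f_k})$ agree in each
$X(R_{f_kf_l})$. It is small, and gluing gives a surjection $C\to X(R)$. Two lists
have the same image exactly if $y_k$ and $y'_l$ agree in $X(R_{f_kf'_l})$ for all
$k,l$. So $X(R)$ is the quotient of a small type by a small equivalence relation.

(b) Let $x_i:X(A_i)$ be the point given by $\Sp A_i\cong\br{U_i}$. Under
$\down U_i\cong\Omega(A_i)$, the open $U\wedge U_i$ corresponds to $U(x_i)$. Thus
$U\le V$ if and only if $U(x_i)\subseteq V(x_i)$ for all $i$, which is small. For
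$f:A_i$, let $b_{i,f}\le U_i$ correspond to $D(f)$. It is compact, and
$\br{b_{i,f}}\cong\Sp((A_i)_f)$. We have
\begin{equation}\label{eq:basic}
  U=\bigvee\{\,b_{i,f}\mid f\in U(x_i)\,\},
\end{equation}
so $\br{U}$ is a functorial scheme. By \eqref{eq:basic}, the compact elements are the
finite joins of the $b_{i,f}$. They form a quotient of a small type of lists by a
small equivalence relation.

(c) By Lemma~\ref{lem:funglue}(a), a map $X\to F$ is a family of elements of the sets
$F(A_i)$ that agree on the $\br{U_i\wedge U_j}$. The open $U_i\wedge U_j$ is covered by
the $b_{i,f}$ with $f\in U_j(x_i)$. Agreement is therefore a small family of equations
in the small sets $F((A_i)_f)$.
\end{proof}

\begin{corollary}\label{cor:small}
The category of schemes is equivalent to the category of functorial schemes among the
functors $\mathsf{CommRing}_\ell\to\mathsf{Set}_\ell$. Its hom-sets are small, and so
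are all rings of sections of a scheme.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:size}(a), each value of a functorial scheme comes with an
equivalence to a small set. Transporting the functor along these equivalences gives an
inverse to lifting. Combine this with Theorem~\ref{thm:comparison}. The remaining
claims follow from Proposition~\ref{prop:size}(b) and~(c).
\end{proof}

\begin{lemma}\label{lem:qcqs}
A functorial scheme $X$ is qcqs if and only if $|X|$ is qcqs. In that case $\K(X)$ is
the set of compact elements of $\Open(X)$, it is a small compact basis of $|X|$, and
$\br{V}$ is qcqs for every $V\in\K(X)$.
\end{lemma}

\begin{proof}
Suppose that $|X|$ is qcqs and $V$ is compact. Its meet with an affine open is compact.
Every point $x$ locally lies in an affine open, so $V(x)$ locally lies in $\cL$. Hence
$V\in\K(X)$. Since affine opens are compact and finitely many of them cover $X$, it
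follows that $X$ is qcqs.

Conversely, let $U_1,\dots,U_n\in\K(X)$ be an affine cover. If $V\in\K(X)$, then each
$V\wedge U_i$ is compact, and so is their join $V$. Next, let $x:X(R)$ and
$U_i(x)=D(g_1,\dots,g_m)$. The image of $b_{i,f}(x)$ in $\Omega(R_{g_l})$ is the radical
of a principal ideal. Thus $b_{i,f}(x)$ is a finite join of compact elements, and
$b_{i,f}\in\K(X)$. So the compact elements are exactly those of the sublattice $\K(X)$,
and $|X|$ is qcqs.

For $V\in\K(X)$, the compact elements of $\down V$ are closed under finite meets, so
$\br{V}$ is qcqs. For $s:\cO(\br{V})$, the open $x\mapsto D(s(x))$ lies in $\K(\br{V})$,
so $\cD(s)$ is compact. The rest is Proposition~\ref{prop:size}(b).
\end{proof}

\begin{remark}
For qcqs $X$, the locally ringed lattice $\K(X)$ is the realization of $X$ defined in
\cite[Sec.\ 5.2]{Zeuner}. By Lemma~\ref{lem:basis}, morphisms $\Spec R\to|X|$ are
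determined by maps out of this lattice. They all have the form $|x|$, so they send
$\K(X)$ into $\cL(R)$. Hence $h_{|X|}$ is Zeuner's functor of points of $\K(X)$, and our
equivalence extends his.
\end{remark}

\section{Limits of qcqs-schemes}\label{sec:limits}

A \emph{system} is a functor $X_\bullet$ from $I^{op}$ to functorial qcqs-schemes, where
$I$ is a small filtered category. The transition maps need not be affine. The pointwise
limit $X$ is local and small-valued, but in general it is not a scheme. We will show
that $|X|$ is the limit of the $|X_i|$. Throughout this section, $F$ stands for either
of the functors $\Aone$ and $\cL$. Both are local and preserve filtered colimits.

\subsection{An affine cover of the limit}

Let $W$ be a functorial qcqs-scheme and let $u=(u_p)_{p:P}$ be a family in $\K(W)$,
indexed by a finite set with decidable equality. Define $Z(u)(R)$ to be the set of pairs
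$(x,e)$, where $x:W(R)$ and $(e_p)_{p:P}$ is a family of orthogonal idempotents of $R$
with sum $1$ and $e_p\in u_p(x)$. This is the open $\bigvee_p(u_p\wedge D(e_p))$ of
$W\times\Sp(\Z^P)$, so it is local. It is covered by the pairwise disjoint opens
$\br{D(e_p)}\cong\br{u_p}$. In other words, $Z(u)$ is the disjoint union of the
$\br{u_p}$. We record its properties.
\begin{enumerate}[(Z1)]
\item $\Nat(Z(u),F)=\prod_p\Nat(\br{u_p},F)$ by Lemma~\ref{lem:funglue}(a). The frame of
  $Z(u)$ is $\prod_p\down u_p$, so $Z(u)$ is qcqs by Lemma~\ref{lem:qcqs}. If
  $\br{u_p}\cong\Sp A_p$ for all $p$, then $Z(u)\cong\Sp(\prod_pA_p)$ by
  Lemma~\ref{lem:funglue}.
\item Suppose that $W'\to W$ carries $\br{u'_{p'}}$ into $\br{u_{g(p')}}$ for a function
  $g:P'\to P$. Summing idempotents over the fibres of $g$ gives a map $Z(u')\to Z(u)$,
  and this construction is functorial.
\item The pullback of $Z(u)$ along $x:\Sp R\to W$ is $Z((u_p(x))_p)$. Multiplying
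  idempotents gives $Z(u)\times_WZ(u)\cong Z((u_p\wedge u_q)_{p,q})$.
\item If $u$ covers $W$, then (Z1), (Z3) and Lemma~\ref{lem:funglue}(a) give an equalizer
  \[
    \Nat(W,F)\to\Nat(Z(u),F)\rightrightarrows\Nat(Z(u)\times_WZ(u),F).
  \]
\end{enumerate}

We cannot choose compatible affine covers of the $X_i$. Instead we use all finite
configurations of compact opens at once. This is a point-free form, for a whole system,
of the localization constructed in \cite[Sec.\ 2]{BS}.

Let $J$ be the category of triples $j=(i,M,m)$, where $i:I$, $M$ is a distributive
lattice on a set $\{1,\dots,n\}$, and $m:M\to\K(X_i)$ is a lattice morphism. An arrow
$(i,M,m)\to(i',M',m')$ is an arrow $i\to i'$ together with a lattice morphism
$g:M\to M'$ such that $m'g$ is the pullback of $m$. We write $X_j$ for $X_i$.

The category $J$ is small by Lemma~\ref{lem:qcqs}. Finitely presented distributive
lattices are finite and have decidable equality. So to find a cocone on a finite diagram
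in $J$, we can take a cocone in $I$ and then the colimit of the lattices. Thus $J$ is
filtered. The projection $J\to I$ has the left adjoint $i\mapsto(i,\{0,1\},!)$, so it is
final. Hence $X=\lim_jX_j$ and $\colim_j\Nat(X_j,F)=\colim_i\Nat(X_i,F)$.

For $j=(i,M,m)$, let $P_j$ be the finite set of lattice morphisms $p:M\to\{0,1\}$. Put
\[
  a_p:\equiv\bigwedge\{\,a\mid p(a)=1\,\},\qquad u_p:\equiv m(a_p),\qquad
  Z_j:\equiv Z((u_p)_{p:P_j}).
\]
By Birkhoff's representation theorem, which here involves only finite decidable data, the
morphisms $p$ separate the elements of $M$. As $p(a_p)=1$, we get $\bigvee_pa_p=1$. So the
$u_p$ cover $X_j$. For an arrow $j\to j'$ and $p':P_{j'}$, we have
$a_{p'}\le g(a_{p'g})$, because $p'$ sends the right side to $1$. By (Z2), the $Z_j$ form
a system over the system $(X_j)$. Let $Z$ be its limit.

\begin{lemma}\label{lem:affine}
There is a ring $A$ with $Z\cong\Sp A$, and the canonical map
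$\colim_j\Nat(Z_j,F)\to F(A)$ is bijective.
\end{lemma}

\begin{proof}
Let $j=(i,M,m)$. For each $p:P_j$ choose a finite cover $(w_{p,k})_k$ of $u_p$ by affine
opens. Form $M'$ by adjoining to $M$ generators $t_{p,k}$ with the relations
$a_p=\bigvee_kt_{p,k}$, and extend $m$ by $t_{p,k}\mapsto w_{p,k}$. This gives an arrow
$j\to j'$. If $p':P_{j'}$ lies over $p$, then $p'(t_{p,k})=1$ for some $k$, and so
$u_{p'}\le w_{p,k}$. By (Z2), the transition map factors as $Z_{j'}\to Z(w)\to Z_j$, and
$Z(w)$ is affine by (Z1).

The rings $A_j:\equiv\cO(Z_j)$ are small. Evaluation of functions gives natural maps
$c_j:Z_j\to\Sp A_j$, and every map from $Z_j$ to an affine factors uniquely through $c_j$.
The previous paragraph therefore shows:
\begin{quote}
$(*)$ For each $j$ there merely are an arrow $j\to j'$ and a map $d:\Sp A_{j'}\to Z_j$ such
that $d\circ c_{j'}$ and $c_j\circ d$ are the transition maps.
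\end{quote}
Here the second equation follows from the first by the uniqueness of factorizations
through $c_{j'}$. The two equations show directly that the $c_j$ induce a bijection
$\colim_jF(A_j)\to\colim_j\Nat(Z_j,F)$ and an injection $Z\to\lim_j\Sp A_j$.

To see that this injection is surjective, let $(\varphi_j)$ be a compatible family of
points of the $\Sp A_j$ in a ring $R$. By $(*)$, each $\varphi_j$ merely has a preimage
under $c_j$. Also by $(*)$, there merely is an arrow $j\to j'$ along which all preimages of
$\varphi_{j'}$ have the same image $y_j$, namely $d(\varphi_{j'})$. Two arrows with this
property give the same $y_j$, as one sees from a preimage at a common later stage. So $y_j$
is uniquely determined. The property is stable under precomposing the arrow, so $(y_j)$ is
compatible, and it maps to $(\varphi_j)$.

Now put $A:\equiv\colim_jA_j$. Then $\lim_j\Sp A_j=\Sp A$ and $\colim_jF(A_j)=F(A)$.
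\end{proof}

Let $z:X(A)$ be the point given by $\Sp A\cong Z\to X$. We call a point $w:W(B)$ of the
limit $W$ of a system $W_\bullet$ \emph{detecting} if evaluation at $w$ is injective on
$\colim_i\Nat(W_i,F)$, for both choices of $F$.

\begin{lemma}\label{lem:detect}
The point $z$ is detecting. In particular, the limit of every system has a detecting point.
\end{lemma}

\begin{proof}
The maps $\Nat(X_j,F)\to\Nat(Z_j,F)$ are injective by (Z4), so their filtered colimit is
injective. By Lemma~\ref{lem:affine}, this colimit is evaluation at $z$.
\end{proof}

\begin{lemma}\label{lem:faithful}
Evaluation at $z$ is injective on $\Nat(X,F)$ and reflects the order on $\Open(X)$.
\end{lemma}

\begin{proof}
Let $x:X(R)$. By (Z3), the functors $W_j:\equiv Z_j\times_{X_j}\Sp R$ form a system. Its
limit is $Z\times_X\Sp R$. A detecting point of this limit is a pair of morphisms $A\to B$
and $R\to B$ with $z|_B=x|_B$. Each map $F(R)\to\Nat(W_j,F)$ is injective by (Z4). Hence the
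composite $F(R)\to\colim_j\Nat(W_j,F)\to F(B)$ is injective. If $\alpha,\beta:X\to F$ agree
at $z$, they agree at $x|_B$, and therefore at $x$.

The injective lattice morphism $\cL(R)\to\cL(B)$ reflects the order. So does
$\Omega(R)\to\Omega(B)$. Indeed, if $I|_B\le I'|_B$ and $f\in I$, then
$D(f)|_B\le D(g_1,\dots,g_n)|_B$ for some $g_k\in I'$, whence $f\in I'$. Thus $U(z)\le V(z)$
implies $U(x)\le V(x)$.
\end{proof}

\subsection{Functions and opens on the limit}

By (Z3), the functors $Z_j^{(2)}:\equiv Z_j\times_{X_j}Z_j$ form a system, with limit
$Z\times_XZ$. A detecting point of this limit is a pair $\psi_1,\psi_2:A\to B$ of morphisms
that send $z$ to the same point of $X$. We fix such a pair.

\begin{proposition}\label{prop:continuity}
The canonical maps $\colim_i\cO(X_i)\to\cO(X)$ and $\colim_i\K(X_i)\to\K(X)$ are bijective.
\end{proposition}

\begin{proof}
They are injective by Lemma~\ref{lem:detect}. Let $\alpha:X\to F$. By
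Lemma~\ref{lem:affine}, $\alpha(z)$ is represented by some $\beta:Z_j\to F$. The morphisms
$\psi_1$ and $\psi_2$ send $\alpha(z)$ to the same element of $F(B)$. Since the pair is
detecting, the two pullbacks of $\beta$ to $Z_j^{(2)}$ agree after passing to a later stage
$j$. By (Z4), $\beta$ then descends to a map $X_j\to F$. Its pullback to $X$ agrees with
$\alpha$ at $z$, so it equals $\alpha$ by Lemma~\ref{lem:faithful}.
\end{proof}

The functor $\Omega$ does not preserve filtered colimits, so arbitrary opens need a separate
argument.

\begin{proposition}\label{prop:probasis}
Every $v\in\K(X)$ is compact in $\Open(X)$, and every open of $X$ has a cover by elements of
$\K(X)$.
\end{proposition}

\begin{proof}
Evaluation at $z$ is a frame morphism that reflects the order, and $v(z)$ is compact. Hence
$v$ is compact.

Let $U:\Open(X)$ and $f\in U(z)$. The morphisms $\psi_1$ and $\psi_2$ send $U(z)$ to the same
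radical ideal of $B$. So there is $k':\cL(A)$ with $k'\le U(z)$ such that the image of
$k:\equiv D(f)$ under $\psi_1$ lies below the image of $k'$ under $\psi_2$. By
Lemma~\ref{lem:affine}, $k$ and $k'$ come from $\K(Z_j)$ for some $j$. There they are
families $(k_p)$ and $(k'_p)$ in $\K(X_j)$ with $k_p,k'_p\le u_p$. Since $(\psi_1,\psi_2)$ is
detecting, we may take $j$ so that the inequality already holds in $\K(Z_j^{(2)})$. By (Z3),
it says that
\[
  k_p\wedge u_q\le u_p\wedge k'_q\qquad\text{for all }p,q:P_j.
\]
Put $v:\equiv\bigvee_pk_p\in\K(X_j)$. Its pullback to $Z_j$ is the family $(v\wedge u_q)_q$,
and $k_q\le v\wedge u_q\le k'_q$. Regarding $v$ as an open of $X$, we obtain
$D(f)\le v(z)\le k'\le U(z)$.

Thus $U(z)$ is the join of the $v(z)$, where $v$ ranges over the elements of $\K(X)$ with
$v(z)\le U(z)$. This family is small by Proposition~\ref{prop:continuity}. By
Lemma~\ref{lem:faithful}, its join is $U$.
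\end{proof}

\begin{theorem}\label{thm:limit}
Let $X$ be the limit of a system $X_\bullet$. Then $|X|$ is the limit of the $|X_i|$ in
$\LRF$, and $X$ is fixed.
\end{theorem}

\begin{proof}
Every $v\in\K(X)$ comes from some $v_i\in\K(X_i)$. The functor $\br{v}$ is the limit of the
system of pullbacks $\br{v_{i'}}$, indexed by the filtered category of arrows $i\to i'$.
Applying Proposition~\ref{prop:continuity} to this system gives
$\cO(\br{v})=\colim_{i\to i'}\cO(\br{v_{i'}})$. So each section $s$ over $v$ comes from a
stage, and $\cD(s)\in\K(X)$ by Lemma~\ref{lem:qcqs}. With Proposition~\ref{prop:probasis},
this shows that $\K(X)$ is a compact basis of $|X|$.

Let $\rho_i:T\to|X_i|$ be a cone. For $v\in\K(X)$ and $s:\cO(\br{v})$, represented by $v_i$
and $s_i$, put $\rho^*v:\equiv\rho_i^*v_i$ and $\rho^\sharp s:\equiv\rho_i^\sharp s_i$. Any two
representatives become equal at a later stage, so this is well defined. Each equation in
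Lemma~\ref{lem:basis} involves finitely many opens and sections, and so it can be checked at
one stage. The lemma gives a morphism $T\to|X|$. Applied to the bases $\K(X_i)$, it shows that
this morphism induces the given cone. Any morphism inducing the cone is given on $\K(X)$ by
the same formulas, so it is unique.

Since $h$ preserves limits, $\eta_X$ is the limit of the maps $\eta_{X_i}$. These are
isomorphisms by Theorem~\ref{thm:comparison}.
\end{proof}

\begin{definition}
A $\Z$-functor is \emph{pro-qcqs} if it is merely the limit of a system. A locally ringed
frame is \emph{pro-qcqs} if it is merely the limit in $\LRF$ of a small cofiltered diagram of
qcqs-schemes. A local $\Z$-functor or a locally ringed frame is \emph{locally pro-qcqs} if it
merely has a cover by pro-qcqs opens.
\end{definition}

\begin{corollary}\label{cor:pro}
Small cofiltered limits of qcqs-schemes exist in $\LRF$. Geometric realization and the functor
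of points form an adjoint equivalence between locally pro-qcqs $\Z$-functors and locally
pro-qcqs locally ringed frames. These $\Z$-functors are small-valued.
\end{corollary}

\begin{proof}
For a small cofiltered diagram of qcqs-schemes $Y_i$, the $h_{Y_i}$ form a system and
$Y_i\cong|h_{Y_i}|$. By Theorem~\ref{thm:limit}, $|{\lim_ih_{Y_i}}|$ is the limit of the $Y_i$.
So pro-qcqs objects are fixed on both sides, and the two functors exchange them. The
equivalence now follows as in Theorem~\ref{thm:comparison}, from Proposition~\ref{prop:local}
and Lemmas~\ref{lem:points} and~\ref{lem:realization}. Smallness is
Proposition~\ref{prop:size}(a).
\end{proof}

Every scheme is locally pro-qcqs. The converse fails.

\begin{example}
Let $X(R)$ be the set of sequences $(a_k,b_k)_{k:\N}$ in $R^2$ with $1\in\langle a_k,b_k\rangle$
for all $k$. This is the limit of the finite powers of the punctured plane, which are compact
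opens of affine spaces. Suppose that $X$ is a scheme. If a join in $\Omega(\Q)$ equals $1$, so
does one of its members. Hence the constant sequence $(1,0)$ in $X(\Q)$ lies in an affine open
$U$, and by Proposition~\ref{prop:probasis} in some $v\le U$ with $v\in\K(X)$. This $v$ depends
on finitely many coordinates only.

Varying one of the other coordinates gives a map into $\br{U}$ from the punctured plane
$\br{D(x,y)}\subseteq\Sp\Q[x,y]$. The ring of functions of the latter is
$\Q[x,y]_x\cap\Q[x,y]_y=\Q[x,y]$. As $\br{U}$ is affine, the map extends to $\Sp\Q[x,y]$. The
varying coordinate of the extension is still $(x,y)$, so $1\in\langle x,y\rangle$ in $\Q[x,y]$.
This is absurd.
\end{example}

\begin{remark}\label{rem:sharp}
Quasi-compactness cannot be omitted from Theorem~\ref{thm:limit}. To see this we argue
classically, using the familiar forcing that makes a set countable. Let $S$ be uncountable. For
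finite $E\subseteq S$, let $X_E$ be the disjoint union of copies of $\Sp\Q$ indexed by the
injections $E\to\N$. The limit $X$ has no points in fields, since $S$ does not inject into $\N$.
So it has no points in nonzero rings, and $\Open(X)$ is trivial.

Let $T$ be the nontrivial frame of regular open subsets of the poset of finite partial injections
from $S$ to $\N$, with the sheaf of locally constant $\Q$-valued functions. The injections with
domain $E$ form a maximal antichain. They give a disjoint cover of $T$, and hence compatible
morphisms $T\to|X_E|$. This cone cannot factor through $|X|$. Moreover, $h_T$ maps to $X$, so
$\Open(h_T)$ is trivial and $T$ is not fixed.
\end{remark}

\section{The role of univalence}\label{sec:univalence}

The comparison theorem of \cite[Sec.\ 5.3]{Zeuner} states that the functor of points is an adjoint
equivalence from qcqs-schemes, given as \emph{small} locally ringed lattices, to functorial
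qcqs-schemes with values in $\mathsf{Set}_\ell$. On both sides the finite affine covers merely
exist. The statement makes sense without univalence: for the spectrum of $R$ one can take $\cL(R)$
with the sheaf $\cO_R$ of Section~\ref{sec:frames}. We show that it is then unprovable. This
section takes place in classical set theory.

\begin{theorem}\label{thm:model}
Suppose that there are inaccessible cardinals $\kappa_0<\kappa_1<\dots<\lambda_1<\lambda_2<\cdots$.
There is a model of extensional Martin-L\"of type theory with a hierarchy of Tarski universes,
set-quotients, truncations, propositional extensionality, propositional resizing and excluded
middle, in which the following holds at level $\ell=0$. No function assigns to every functorial
qcqs-scheme $X$ with small values a small qcqs-scheme $G(X)$ such that $h_{G(X)}\cong X$.
\end{theorem}

\begin{proof}
\emph{The model.} Take a model of set theory with choice and a countably infinite set
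$\mathsf{At}$ of atoms. A finite set $T$ of atoms \emph{supports} an object if every permutation of
$\mathsf{At}$ that fixes $T$ pointwise fixes the object. The hereditarily finitely supported objects
form the basic Fraenkel model $\mathcal N$, which satisfies $\mathsf{ZFA}$ \cite[Ch.\ 4]{Jech}. It
contains all pure sets, and these are fixed by all permutations. A finite set of atoms that is
supported by $T$ is a subset of $T$.

We interpret types as sets of $\mathcal N$ in the usual way (cf.\ \cite{Aczel}), which needs no
choice. Whenever a type former produces a singleton, we replace it by $1=\{0\}$ and transport the
term formers along the unique bijection. Only the universes are unusual. A \emph{code} is a pair
$(S,C)$ in $\mathcal N$, consisting of a \emph{label} $S\subseteq\mathsf{At}$ and a set $C$, which is
the type it denotes. If $C$ has at most one element, we require $C\in\{0,1\}$ and $S=\emptyset$. Put
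\begin{align*}
  \Type_0&=\{\,\text{codes }(S,C)\mid S\text{ is finite and }C\in V_{\kappa_{|S|}}\,\},\\
  \Type_k&=\{\,\text{codes }(S,C)\mid C\text{ has rank}<\lambda_k\text{ over }\mathsf{At}\,\}
  \qquad(k\ge1),
\end{align*}
where $V_\kappa$ is the pure cumulative hierarchy. A type former acts on codes by forming the type
and taking the union of the labels of its arguments. The label is erased if the result has at most
one element. Base types and universes have the empty label. The lifts are the inclusions, and they
commute with the type formers.

The higher universes are closed under the type formers because the $\lambda_k$ are inaccessible. For
$\Type_0$, let $(S,C)$ be a code and let $c\mapsto(S_c,C_c)$ be a family of codes indexed by $C$ and
lying in $\mathcal N$. The family has a finite support $T$. As each $c\in C$ is pure, $T$ supports
$S_c$, and so $S_c\subseteq T$. Therefore $S':=S\cup\bigcup_cS_c$ is finite, and $C$ and all $C_c$ lie
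in $V_{\kappa_{|S'|}}$. So do the dependent product, sum and $W$-type. The other type formers are
immediate. At every level the codes of propositions are $(\emptyset,0)$ and $(\emptyset,1)$. This gives
propositional extensionality, resizing and excluded middle.

All these operations are defined without naming any atom, so they commute with permutations. In
particular, we have the following bound:
\begin{equation}\label{eq:bound}
  \text{if }(S,C)\in\Type_0\text{ is supported by }T,\text{ then }|C|<\kappa_{|T|}.
\end{equation}

\emph{The functors.} For $n\in\N$, let $K_n$ be a field of cardinality $\kappa_n$ in
$V_{\kappa_{n+1}}$. Let $R$ be a small ring whose carrier has the code $(S,C)$. If $|S|\le n$, then
$K_n$ does not inject into $C$. So $\Hom(K_n,R)$ is empty unless $R$ is the zero ring, and in either
case it has at most one element. If $|S|>n$, then $\Hom(K_n,R)\in V_{\kappa_{|S|}}$. In both cases
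\[
  X_n(R):=(S,\Hom(K_n,R)),
\]
normalized as above, is a code in $\Type_0$. With postcomposition, this defines a functor $X_n$ with
small values that is fixed by all permutations. Any label with $n+1$ atoms turns $K_n$ into a small
ring $K$, and $X_n\cong\Sp K$. Hence $X_n$ is a functorial qcqs-scheme. This is a proposition, so its
proof is $0$ and is also fixed by all permutations.

\emph{The contradiction.} Suppose that $G$ exists in $\mathcal N$. Let $T$ support it and put $n=|T|$.
Then $T$ supports $Y:=G(X_n)$. The elements $u$ of the small lattice $L_Y$ are pure, so $T$ supports
the code of each ring $\cO_Y(u)$. By \eqref{eq:bound}, all these rings have cardinality less than
$\kappa_n$.

Let $u_1,\dots,u_r$ be an affine cover of $Y$. The inclusion of $\rest{Y}{u_k}\cong\Spec\cO_Y(u_k)$
is an element of $h_Y(\cO_Y(u_k))\cong\Hom(K,\cO_Y(u_k))$. By cardinality, $\cO_Y(u_k)$ is the zero
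ring, and so $u_k=0$. Thus $0=1$ in $L_Y$. There is then no lattice morphism $L_Y\to\cL(K)$, and
$h_Y(K)$ is empty. But $X_n(K)$ contains the identity.
\end{proof}

Theorem~\ref{thm:comparison} holds in this model. What fails is the passage from an object that is
merely isomorphic to a small one to a specified small one. The theorem above does not say that this
passage implies univalence. A global choice operator would also provide it.

\section{Conclusion}

The geometric and the functorial definitions of a scheme agree constructively and predicatively,
without finiteness conditions. The agreement persists for all objects that are locally cofiltered
limits of qcqs-schemes. For schemes, the comparison with big-valued functors needs no univalence.
Univalence serves to bring the result back into the original universe, and by
Theorem~\ref{thm:model} it cannot simply be deleted from the small formulation.

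We have not determined all fixed objects of the adjunction. Proposition~\ref{prop:local} shows that
they are closed under passing to opens and under gluing, and Remark~\ref{rem:sharp} shows that not
every locally ringed frame is fixed. An intrinsic description of this class remains open. The
results of this paper have not been formalized, and the existing developments of the qcqs case
\cite{ZH,Unit} would be a natural place to start.

\begin{thebibliography}{CLS09}

\bibitem[Acz99]{Aczel}
P.~Aczel. On relating type theories and set theories. In \emph{Types for Proofs and Programs},
LNCS 1657. Springer, 1999.

\bibitem[AET24]{AET}
I.~Arrieta, M.~H.~Escard\'o and A.~Tosun. The patch topology in univalent foundations.
arXiv:2402.03134, 2024.

\bibitem[BS15]{BS}
B.~Bhatt and P.~Scholze. The pro-\'etale topology for schemes. \emph{Ast\'erisque} 369, 2015.

\bibitem[Ble21]{Blechschmidt}
I.~Blechschmidt. Using the internal language of toposes in algebraic geometry.
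arXiv:2111.03685, 2021.

\bibitem[Coq26]{Unit}
T.~Coquand. Unit: a type checker for dependent type theory. arXiv:2610.34264, 2026.

\bibitem[CLS09]{CLS}
T.~Coquand, H.~Lombardi and P.~Schuster. Spectral schemes as ringed lattices.
\emph{Ann.\ Math.\ Artif.\ Intell.} 56, 2009.

\bibitem[dJE23]{dJE}
T.~de Jong and M.~H.~Escard\'o. On small types in univalent foundations.
\emph{Log.\ Methods Comput.\ Sci.} 19(2), 2023.

\bibitem[DG80]{DG}
M.~Demazure and P.~Gabriel. \emph{Introduction to Algebraic Geometry and Algebraic Groups}.
North-Holland, 1980.

\bibitem[FK18]{FK}
K.~Fujiwara and F.~Kato. \emph{Foundations of Rigid Geometry I}. European Mathematical Society, 2018.

\bibitem[Gil11]{Gillam}
W.~D.~Gillam. Localization of ringed spaces. arXiv:1103.2139, 2011.

\bibitem[Hak72]{Hakim}
M.~Hakim. \emph{Topos annel\'es et sch\'emas relatifs}. Springer, 1972.

\bibitem[Isa26]{Isaev}
V.~Isaev. Schemes without sheaves. arXiv:2611.39526, 2026.

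\bibitem[Jec73]{Jech}
T.~Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem[PIS26]{Arend}
F.~Part, V.~Isaev and S.~Sinchuk. Theorem prover Arend. arXiv:2610.27264, 2026.

\bibitem[Sch08]{Schuster}
P.~Schuster. The Zariski spectrum as a formal geometry. \emph{Theoret.\ Comput.\ Sci.} 405, 2008.

\bibitem[Tem11]{Temkin}
M.~Temkin. Relative Riemann--Zariski spaces. \emph{Israel J.\ Math.} 185, 2011.

\bibitem[Tos26]{Tosun}
A.~Tosun. Constructive and predicative locale theory in univalent foundations.
arXiv:2603.01308, 2026.

\bibitem[UF13]{HoTT}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem[Zeu24]{Zeuner}
M.~Zeuner. Univalent foundations of constructive algebraic geometry. arXiv:2407.17362, 2024.

\bibitem[ZH24]{ZH}
M.~Zeuner and M.~Hutzler. The functor of points approach to schemes in Cubical Agda.
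arXiv:2403.13088, 2024.

\end{thebibliography}
\end{document}
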